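# The limit law and the exact minimax risk for the location of a spectral pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stationary linear processes whose spectral density has power-law poles at unknown frequencies. We find the limit distribution of the Gaussian maximum likelihood estimator of these frequencies. The rate is $n$, and the limit depends only on the memory exponent $d$ of the pole. For Gaussian data we find the exact local asymptotic minimax risk and an estimator that attains it. We also show that no estimator has a limit law whose tail decays at an exponential rate greater than $d\tan\pi d$. This disproves, for every $d<1/4$, the limit law proposed by Chung in 1996.

## 1. Introduction

### Previous results

The $k$-factor Gegenbauer (GARMA) model of cyclical long memory has spectral density
$$f_\vartheta(\lambda)=g_\theta(\lambda)\prod_{j=1}^k|2\cos\lambda-2\cos\omega_j|^{-2d_j},\qquad \vartheta=(\theta,\omega).$$

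Giraitis and Leipus [9] proved that the poles $\omega_j$ can be estimated consistently. The strongest parametric result I know is due to Giraitis, Hidalgo and Robinson [8]. For one pole, they proved that the Whittle estimator of $\omega$ over the Fourier frequencies has error $O_P(1/n)$, and that the other parameter estimates are asymptotically normal. Hidalgo [10] records that "its limit distribution remains an open problem", and obtains a normal limit for a semiparametric estimator at a slower rate. The preprint [15] reports a Cauchy limit for a modified Whittle estimator.

Chung [6] asserted that the conditional sum of squares estimator satisfies
$$n(\hat\omega-\omega)\Rightarrow \frac{\Upsilon}{d},\qquad \Upsilon=\frac{\int_0^1(B_1\,dB_2-B_2\,dB_1)}{\int_0^1(B_1^2+B_2^2)\,dt},\tag{1}$$
with $B_1,B_2$ independent Brownian motions. Beaumont and Smallwood [5] study this law numerically and extend it to several poles. They note that Chung's derivation lacks a consistency proof.

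An estimator confined to the Fourier frequencies cannot have a limit law at rate $n$, since $e^{in(\hat\omega-\omega)}=e^{-in\omega}$ does not converge. We solve the problem for the exact Gaussian likelihood, maximised without a grid, and we determine the best risk achievable by any estimator.

### Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. On $\mathbb T$, $|\lambda|$ is the distance to $0$, and $\int$ without a differential is the normalised Lebesgue integral. The parameter set is $\Xi=\Theta\times\Omega$, where
$$\Omega=\{\omega:\ \delta\le\omega_1,\ \ \omega_j+\delta\le\omega_{j+1},\ \ \omega_k\le\pi-\delta\},\qquad 0<\delta<\pi/(k+1).$$

* **(A1)** $\Theta\subset\mathbb R^q$ is a finite union of compact convex sets with non-empty interior. The first $k$ coordinates of $\theta$ are $d_1,\dots,d_k\in(0,\frac12)$. The function $g$ is positive, even in $\lambda$, and smooth near $\Theta\times\mathbb T$.
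* **(A2)** For each $\omega$, the map $\theta\mapsto f_{\theta,\omega}$ is injective. The matrix $\mathcal I(\vartheta)=\frac12\int\nabla_\theta\log f_\vartheta\,(\nabla_\theta\log f_\vartheta)^\top$ is nonsingular on $\Xi$.
* **(A3)** We observe $X_t=\sum_{s\in\mathbb Z}\psi_s\varepsilon_{t-s}$ for $1\le t\le n$, where $\psi_s\in\mathbb R$ and $|\sum\psi_se^{is\lambda}|^2=f_\vartheta$. The $\varepsilon_s$ are i.i.d. with a fixed law having mean $0$, variance $1$ and all moments finite.

The covariance matrix of $X$ is $T_\vartheta=(\int e^{i(s-t)\lambda}f_\vartheta)_{s,t\le n}$. Let $L_n(\vartheta)$ be the $N(0,T_\vartheta)$ density at $X$, and let $(\hat\theta,\hat\omega)$ be any measurable maximiser of $L_n$ over $\Xi$.

To describe the limit, let $W=(B_1+iB_2)/\sqrt2$ and, for $u\in\mathbb R$, define
$$k_u(t)=\sum_{m\ge1}\binom dm\frac{(-iu)^mt^{m-1}}{(m-1)!}=-iud\;{}_1F_1(1-d;2;iut),$$
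$$Y_u(t)=\int_0^t(t/s)^d\,k_u(t-s)\,dW(s),$$
$$\ell_d(u)=-2\operatorname{Re}\int_0^1\overline{Y_u}\,dW-\int_0^1|Y_u|^2dt.\tag{2}$$
We will show that the following variables are almost surely well defined:
$$U_d=\arg\max_{u\in\mathbb R}\ell_d(u),\qquad \tilde U_d=\frac{\int_{\mathbb R} u\,e^{\ell_d(u)}du}{\int_{\mathbb R} e^{\ell_d(u)}du}.$$

### New results

In Theorems 1 and 2 the true parameter $\vartheta_n$ may vary with $n$. It converges to an interior point $\vartheta_0$ of $\Xi$, with exponents $d_1,\dots,d_k$.

**Theorem 1 (limit law).** Under (A1)–(A3), $\sqrt n(\hat\theta-\theta_n)=O_P(1)$ and
$$n(\hat\omega-\omega_n)\Rightarrow(U_{d_1},\dots,U_{d_k}),$$
with independent coordinates and convergence of all moments. If $\mathsf F_d$ is the distribution function of $|U_d|$, then $\{x:\mathsf F_{\hat d_j}(n|\hat\omega_j-x|)\le1-\alpha\}$ is a confidence interval for the $j$th pole with asymptotic coverage $1-\alpha$.

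**Theorem 2 (optimality).** Suppose in addition that $X$ is Gaussian.

(a) Jointly with the convergence above, $\sqrt n(\hat\theta-\theta_n)$ converges to an independent $N(0,\mathcal I(\vartheta_0)^{-1})$ vector. Uniformly in $n$ and $\vartheta\in\Xi$,
$$P_\vartheta\big(\sqrt n|\hat\theta-\theta|+n|\hat\omega-\omega|\ge r\big)\le Ce^{-cr}.$$

(b) Let $\tilde\omega$ be the posterior mean for a continuous positive prior density on $\Xi$. Then $n(\tilde\omega_j-\omega_{n,j})\Rightarrow\tilde U_{d_j}$. With the infimum taken over all estimators,
$$\lim_{\epsilon\downarrow0}\liminf_{n}\inf_{\omega^*}\sup_{|\vartheta-\vartheta_0|\le\epsilon}n^2E_\vartheta(\omega^*-\omega_j)^2=\lim_{\epsilon\downarrow0}\limsup_{n}\sup_{|\vartheta-\vartheta_0|\le\epsilon}n^2E_\vartheta(\tilde\omega_j-\omega_j)^2=E\tilde U_{d_j}^2,$$
and $0<E\tilde U_{d_j}^2<\infty$.

**Theorem 3 (tail bound for all estimators).** Let $X$ be Gaussian. Fix all coordinates of an interior parameter except $\omega_j$, and put $d=d_j$. Suppose some estimator satisfies $n(\omega_n^*-\omega_j)\Rightarrow\mathcal L$, with the same law, for every $\omega_j$ in an open interval. Then
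$$\liminf_{r\to\infty}\frac1r\log P(\mathcal L\ge r)\ge-d\tan\pi d.$$
In particular, if $0<d<1/4$, no estimator satisfies (1) throughout an interval of frequencies.

By Theorems 2(a) and 3, the tails of $U_d$ lie between two exponentials, so $U_d$ is neither normal nor Cauchy. Law (1) is what (2) gives if one drops the factor $(t/s)^d$ and replaces $k_u$ by its linear term $-iud$.

We do not treat poles at $0$ or $\pi$. Nor do we derive limit laws for the Whittle or conditional sum of squares criteria, although our lower bounds apply to them.

### Method

We build on the filter method of Ayache, Fradon, Nanayakkara and Olenko [1]. They study moment estimators formed from squared filter coefficients, which they control through periodisation and the eigenvalues of the covariance matrix. Normality follows when the largest eigenvalue is negligible against the Hilbert–Schmidt norm.

We apply this idea to the likelihood, with filters centred at a pole. Filters of length about $1/|\omega-\omega'|$ separate two candidate models exponentially (Section 3). Finitely many filters of length $n$ capture almost all the information about the poles. On their orthogonal complement the eigenvalue criterion holds and gives the normal part of the limit (Section 6). The passage from likelihood ratios to estimators follows Ibragimov and Has'minskii [11].

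## 2. Toeplitz estimates

We take $n$ large throughout. Constants $c,C>0$ do not depend on $n$ or on points of $\Xi$. Fix $\gamma<1$ with $\gamma>2\max_{\Theta}\max_jd_j$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm. Put
$$N(\vartheta,\vartheta')=n|\theta-\theta'|^2+n|\omega-\omega'|.$$

Write $f=f_\vartheta$ and $T=T_\vartheta$. The poles of $f$ are $a=\pm\omega_j$, with exponents $d_a=d_j$, because
$$|2\cos\lambda-2\cos\omega_j|=|1-e^{i(\lambda-\omega_j)}|\,|1-e^{i(\lambda+\omega_j)}|.$$
Let $\rho(\lambda)$ be the distance to the nearest pole, and set
$$E_R=\{\rho\le R/n\},\qquad w(\lambda)=w_\vartheta(\lambda)=\prod_a(|\lambda-a|+1/n)^{-2d_a}.$$
Since the poles are $\delta$-separated, $f$ and $w$ are comparable to the factor of the nearest pole. Hence $c\le w\le Cf$ everywhere, $f\le Cw$ off $E_1$, and
$$w(\lambda)\le C(1+n|\lambda-\mu|)^\gamma w(\mu),\qquad n\int_{E_R}\frac fw\le C_R,\qquad n\int_{E_R}\frac{|\nabla_\theta f|}w\le C_R\log n.\tag{3}$$

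Let $H$ be $\operatorname{span}\{e^{it\lambda}:1\le t\le n\}$ with norm $\|p\|^2=\int|p|^2f$. This is the variance of the filter coefficient $X(p)=\sum p_tX_t$, where $p=\sum p_te^{it\lambda}$. Let $A[b]$ be the operator on $H$ with quadratic form $\int|p|^2b$. We identify $H$ with $\mathbb C^n$ by $p\mapsto T^{1/2}(p_t)$. Then $A[b]$ is a real symmetric matrix for real even $b$, and $A[f_{\vartheta'}]=T^{-1/2}T_{\vartheta'}T^{-1/2}$.

**Lemma 1.**

(a) For $p\in H$, we have $\|p\|^2\asymp\int|p|^2w$ and $|p(\lambda)|^2+n^{-2}|p'(\lambda)|^2\le Cn\|p\|^2/w(\lambda)$.

(b) For all $R\ge1$,
$$\|A[b]\|_2\le Cn\int_{E_R}\frac{|b|}w+C\Big(n\int_{E_R^c}\Big|\frac bf\Big|^2\Big)^{1/2}.$$

(c) $T_\vartheta$ is $C^1$ in $\vartheta$, and
$$\|A[\partial_{\theta_i}f]\|_2\le C\sqrt n,\qquad \|A[\partial_{\theta_i}f]\|\le C\log n,\qquad \|T^{-1/2}(\partial_{\omega_j}T)T^{-1/2}\|_2\le Cn.$$

(d) $T_\vartheta\le C(1+N(\vartheta,\vartheta'))^\gamma\,T_{\vartheta'}$.

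Inequalities like (a) are classical for doubling weights [13].

*Proof.* (a) Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\Phi=\sum_t\chi(t/n)e^{it\lambda}$. Then $p=p*\Phi$. Poisson summation gives $|\Phi|+|\Phi'|/n\le Cn(1+n|\lambda|)^{-2}$. By Cauchy–Schwarz and (3),
$$|p(\lambda)|^2\le\int|p|^2w\cdot\int\frac{|\Phi(\lambda-\cdot)|^2}{w}\le\frac{Cn}{w(\lambda)}\int|p|^2w.$$
The same bound holds for $|p'(\lambda)|^2/n^2$. Integrating against $f$ over $E_1$ gives $\int_{E_1}|p|^2f\le C\int|p|^2w$. Both claims follow.

(b) Let $e_\lambda\in H$ represent evaluation at $\lambda$, so that $\|e_\lambda\|^2\le Cn/w(\lambda)$. The identity $A[b1_{E_R}]=\int_{E_R}b\;e_\lambda\otimes e_\lambda$ gives the first term.

Next, $A[b1_{E_R^c}]p$ is the projection in $L^2(f)$ of $1_{E_R^c}(b/f)p$ onto $H$. Summing over an orthonormal basis gives
$$\|A[b1_{E_R^c}]\|_2^2\le\int_{E_R^c}|b/f|^2\|e_\lambda\|^2f\le Cn\int_{E_R^c}|b/f|^2.$$

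(c) We have $|\nabla_\theta f|\le C(1+|\log\rho|)f$. By (b) and (3), the set $E_1$ contributes $O(\log n)$ to both norms of $A[\partial_{\theta_i}f]$. Its complement contributes $O(\sqrt n)$ and $O(\log n)$ respectively.

For the last bound, move one pole $a$ at a time. Write $f=|1-e^{i(\lambda-a)}|^{-2d_a}G$, where $G$ is smooth and positive near $a$. Let $\chi_n=\chi(n(\cdot-a))$, frozen at the current value of $a$. A change of variable in the part cut off by $\chi_n$ gives, for smooth $F$,
$$\partial_a\int Ff=\int(\chi_nGF)'\,|1-e^{i(\lambda-a)}|^{-2d_a}+\int F(1-\chi_n)\partial_af.$$
In particular, each autocovariance is $C^1$ in $\vartheta$.

Take $F=|p|^2$. For each $\lambda$, the form $p\mapsto(\chi_nG|p|^2)'(\lambda)$ has rank at most $2$. By (a), its norm is at most $Cn^2/w(\lambda)$. By (3), the first integral therefore defines an operator of Hilbert–Schmidt norm $O(n)$. So does the second, by (b) and the bound $|(1-\chi_n)\partial_af|\le Cf/(|\lambda-a|+1/n)$.

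(d) By (a), it suffices to bound $w_\vartheta/w_{\vartheta'}$. Comparing the factors of the nearest pole gives
$$w_\vartheta/w_{\vartheta'}\le Cn^{2|\theta-\theta'|}(1+n|\omega-\omega'|)^\gamma.$$
This suffices if $|\theta-\theta'|\le1/\log n$. Otherwise $N\ge n/\log^2n$, and $w_\vartheta/w_{\vartheta'}\le Cn^{2\max d_j}\le CN^\gamma$. ∎

## 3. Separation by filters

Let $\mathcal A(\vartheta,\vartheta')$ be the Hellinger affinity of $N(0,T_\vartheta)$ and $N(0,T_{\vartheta'})$, that is, the integral of the geometric mean of their densities.

**Proposition 2.** $\mathcal A(\vartheta,\vartheta')\le Ce^{-cN(\vartheta,\vartheta')}$ on $\Xi\times\Xi$.

*Proof.* **Step 1: the poles.** Let $\Delta=\max_j|\omega_j-\omega_j'|$. We show that $\mathcal A\le Ce^{-cn\Delta}$, and may assume $\Delta>0$. Choose a pole $\nu=\omega_j$ as follows.

* If $\Delta<\delta/2$, take $j$ attaining the maximum. Exchanging $\vartheta$ and $\vartheta'$ if needed, assume $d_j\ge d_j'$.
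* If $\Delta\ge\delta/2$, take $\omega_j$ at distance at least $\delta/2$ from every pole of $f_{\vartheta'}$. If there were none, matching each $\omega_j$ to a pole closer than $\delta/2$ would give a strictly increasing map of $\{1,\dots,k\}$ to itself. That map is the identity, contradicting $\Delta\ge\delta/2$.

Let $L=\lceil K/\Delta\rceil$, with $K\ge1$ to be chosen, and let $M=\lfloor n/L\rfloor$. Consider the filter coefficients
$$D_l=L^{-1/2}\sum_{t=lL+1}^{(l+1)L}e^{-it\nu}X_t,\qquad 0\le l<M.$$
With $F_L$ the Fejér kernel,
$$E_\vartheta\Big|\sum z_lD_l\Big|^2=\int_{-\pi}^\pi\Big|\sum z_le^{ilLx}\Big|^2F_L(x)f_\vartheta(\nu+x)\frac{dx}{2\pi}\ge cL^{2d_j}|z|^2.\tag{4}$$
For the inequality, restrict to the single period $|x|\le\pi/L$, where $F_L\ge cL$ and $f_\vartheta(\nu+x)\ge cL^{2d_j}$.

We claim that $E_{\vartheta'}|D_l|^2\le C\Delta^{-2d_j}$, with $C$ independent of $K$. Recall that $\int F_L=1$ and $F_L(x)\le C/(Lx^2)$. If $\Delta\ge\delta/2$, these facts give the bound $C$, which suffices. If $\Delta<\delta/2$, split $\int F_L(\cdot-\nu)f_{\vartheta'}$ into three parts.

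* Within $\Delta/2$ of $\omega_j'$, the kernel is at most $C/\Delta$, and $f_{\vartheta'}$ has mass at most $C\Delta^{1-2d_j'}$.
* Within $\delta/4$ of the other poles, the kernel is bounded.
* Elsewhere, $f_{\vartheta'}\le C\Delta^{-2d'_j}$.

Since $d_j'\le d_j$, the claim follows.

Under $\vartheta'$, the covariance matrix of $(D_l)$ thus has trace at most $CM\Delta^{-2d_j}$. So at least $M/2$ of its eigenvalues are at most $2C\Delta^{-2d_j}$. For a large fixed $K$, comparison with (4) gives a subspace of dimension at least $M/2$ on which $T_\vartheta\ge2T_{\vartheta'}$. By the min–max principle, at least $M/2$ of the eigenvalues $\mu_i$ of $T_{\vartheta'}^{-1}T_\vartheta$ are at least $2$. Hence
$$\mathcal A=\prod_i\Big(\frac{2\sqrt{\mu_i}}{1+\mu_i}\Big)^{1/2}\le e^{-cM}\le Ce^{-cn\Delta}.$$

**Step 2: the other parameters.** Apply to $X$ the finite filter with transfer function
$$Q(\lambda)=\prod_j(2\cos\lambda-2\cos\omega_j)(2\cos\lambda-2\cos\omega_j').$$
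This yields $n-4k$ observations with spectral density $Q^2f_\vartheta$ or $Q^2f_{\vartheta'}$. Both densities are bounded by $C$.

We claim that there is $\epsilon>0$ such that $|\omega-\omega'|\le\epsilon|\theta-\theta'|$ implies
$$\max_{0\le l\le1/\epsilon}\Big|\int\cos(l\lambda)\,Q^2(f_\vartheta-f_{\vartheta'})\Big|\ge\epsilon|\theta-\theta'|.\tag{5}$$
If not, take counterexamples with $\epsilon\to0$ along which $\vartheta$, $\vartheta'$ and $e=(\theta-\theta')/|\theta-\theta'|$ converge. Divide by $|\theta-\theta'|$ and use that the autocovariances are $C^1$.

If the limits of $\theta$ and $\theta'$ differ, all Fourier coefficients of $Q^2(f_{\theta,\omega}-f_{\theta',\omega})$ vanish at the limit. If the limits agree, all Fourier coefficients of $Q^2\,e\cdot\nabla_\theta f$ vanish. Both conclusions contradict (A2), so the claim holds.

Under either Gaussian law, the filtered sample autocovariance at a lag $l\le1/\epsilon$ is a combination of at most $n$ independent $\chi_1^2$ variables with weights $O(1/n)$. By (5) and Bernstein's inequality, it gives a test whose two error probabilities are at most $2e^{-cn|\theta-\theta'|^2}$. By Cauchy–Schwarz, $\mathcal A$ is at most the sum of their square roots.

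If $|\omega-\omega'|\le\epsilon|\theta-\theta'|$, take the geometric mean of the bounds from the two steps. Otherwise $N\le Cn\Delta$, and Step 1 suffices. ∎

## 4. Localisation

Let $\vartheta\in\Xi$ be the true parameter. For $h=(v,u)\in\mathbb R^{q+k}$, put
$$\vartheta(h)=(\theta+v/\sqrt n,\ \omega+u/n),\qquad Z_n(h)=L_n(\vartheta(h))/L_n(\vartheta).$$
The domain of $Z_n$ is $\Xi_n=\{h:\vartheta(h)\in\Xi\}$. Let $\hat h_n$ be the maximiser corresponding to $(\hat\theta,\hat\omega)$.

We use two standard inequalities. First, the vector $\xi=T^{-1/2}X$ equals $O\varepsilon$ with $OO^*=I$. Whittle's inequality [18] therefore gives, for real symmetric $A$ and $m\ge2$,
$$\|\xi^\top A\xi-\operatorname{tr}A\|_{L^m}\le C_m\|A\|_2.\tag{6}$$

Second, if $\vartheta(h)$ lies in a convex piece $\Xi'$ of $\Xi$, then $h+(\Xi'-\vartheta(h))\subset\Xi_n$. Morrey's inequality on these translates gives a constant $r_0$ such that, for $m>q+k$ and $F\in C^1(\Xi_n)$,
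$$\sup_{h\in\Xi_n,\,|h|\ge r}|F(h)|^m\le C_m\int_{\Xi_n\cap\{|h|\ge r-r_0\}}(|F|^m+|\nabla F|^m)\,dh.\tag{7}$$

**Proposition 3.** The following bounds are uniform in $n$ and $\vartheta$.

(a) All moments of $\hat h_n$ are bounded.

(b) All moments of $\log Z_n(h)$ and $\nabla\log Z_n(h)$ are bounded on bounded sets of $h$.

(c) If $X$ is Gaussian, then $E\sup_{|h|\ge r}Z_n(h)^{3/4}\le Ce^{-cr}$.

*Proof.* Write $T_h=T_{\vartheta(h)}$, and let $\sigma_i$ be the eigenvalues of $\Sigma=T_h^{-1/2}TT_h^{-1/2}$. Whatever the innovation law,
$$\kappa(h):=-E\log Z_n(h)=\tfrac12\sum_i(\sigma_i-1-\log\sigma_i)$$
is the Kullback–Leibler divergence of the two Gaussian laws. By Jensen's inequality and Proposition 2,
$$\kappa\ge-2\log\mathcal A\ge c(|v|^2+|u|)-C.$$
Lemma 1(d) now gives $\|\Sigma\|\le C(1+\kappa)^\gamma$. Since $(\sigma-1)^2\le2\max(1,\sigma)(\sigma-1-\log\sigma)$, it follows that
$$\|\Sigma-I\|_2\le C(1+\kappa)^{(1+\gamma)/2}.$$

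Let $\partial$ be a partial derivative in $h$, and put $S=T_h^{-1/2}(\partial T_h)T_h^{-1/2}$. Lemma 1(c) gives $\|S\|_2\le C$, and
$$\partial\log Z_n=\tfrac12\big(X^\top T_h^{-1/2}ST_h^{-1/2}X-\operatorname{tr}S\big).\tag{8}$$
Thus $|\partial\kappa|=\frac12|\operatorname{tr}S(\Sigma-I)|\le C(1+\kappa)$. Since $\kappa(0)=0$, this bounds $\kappa$ on bounded convex subsets of $\Xi_n$ containing $0$. Lemma 1 also holds on a neighbourhood of $\Xi$, so the same argument bounds $\kappa$ on all bounded sets.

For the centred process $G=\log Z_n+\kappa$, inequality (6) gives
$$\|G\|_{L^m}\le C_m(1+\kappa)^{(1+\gamma)/2},\qquad\|\nabla G\|_{L^m}\le C_m(1+\kappa)^\gamma.$$
This proves (b).

The process $F=G/(1+\kappa)$ therefore satisfies
$$\|F\|_{L^m}+\|\nabla F\|_{L^m}\le C_m(1+|h|)^{-(1-\gamma)/2}.$$
Since $\log Z_n(\hat h_n)\ge0$, we have $F\ge\kappa/(1+\kappa)$ at $\hat h_n$. This is at least $\frac12$ when $|\hat h_n|$ exceeds a fixed constant. By (7), for large $m$ and $r$,
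$$P(|\hat h_n|\ge r)\le C_m\,r^{\,q+k-m(1-\gamma)/2}.$$
As $m$ is arbitrary, (a) follows.

For (c), take $F=Z_n^{3/(4m)}$. Cauchy–Schwarz gives
$$E(|F|^m+|\nabla F|^m)\le C\,(EZ_n^{1/2})^{1/2}\,\big(E\,Z_n(1+|\nabla\log Z_n|^{2m})\big)^{1/2}.$$
The last expectation is a moment of the score under $\vartheta(h)$, so it is bounded by (6) and (8). Also $EZ_n^{1/2}=\mathcal A\le Ce^{-c|h|}$. Now apply (7). ∎

## 5. The limit process

Fix $d$ and write $\ell=\ell_d$. Inserting the series for $k_u$ into (2) shows that $\ell$ has a version given by an everywhere convergent power series in $u$.

Let $V_u$ and $K_u$ be the Volterra operators on $L^2(0,1)$ with kernels
$$V_u(t,s)=(t/s)^d\,\frac{e^{iu(t-s)}(t-s)^{d-1}}{\Gamma(d)},\qquad K_u(t,s)=(t/s)^dk_u(t-s)\qquad(s<t).$$
The operator $V=V_0$ is the Molchan–Golosov operator for fractional Gaussian noise [16]. It is injective because fractional integration is injective on $L^1$. Since $2d<1$, $K_u$ is a Hilbert–Schmidt Volterra operator, so $I+K_u$ is invertible.

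For $s<t$, Euler's integral gives
$$\int_0^sr^{-2d}(t-r)^{d-1}(s-r)^{d-1}dr=B(1-2d,d)\,(ts)^{-d}(t-s)^{2d-1}.$$
Hence $V_u$ is bounded, and $\Gamma_u=V_uV_u^*$ has kernel
$$\frac{\Gamma(1-2d)\sin\pi d}{\pi}\,e^{iu(t-s)}|t-s|^{2d-1}=\int_{\mathbb R}e^{ix(t-s)}|x-u|^{-2d}\frac{dx}{2\pi}.\tag{9}$$

Both $V_u$ and $K_u$ are convolutions conjugated by $t^d$. The Laplace transforms of the convolution kernels are $(z-iu)^{-d}$ and $(1-iu/z)^d-1$. Therefore
$$V_u(I+K_u)=V.\tag{10}$$

Let $\mathcal X(\varphi)=\int_0^1V^\top\varphi\,dW$, where $\top$ transposes the kernel, and let $\hat\varphi(x)=\int_0^1\varphi(t)e^{itx}dt$.

**Lemma 4.** The measure $dP_u=e^{\ell(u)}dP$ is a probability measure. Under it, $\mathcal X$ is centred complex Gaussian, with
$$E_u\mathcal X(\varphi)\mathcal X(\psi)=0,\qquad E_u\mathcal X(\varphi)\overline{\mathcal X(\psi)}=\int_{\mathbb R}\hat\varphi\,\overline{\hat\psi}\,|x-u|^{-2d}\frac{dx}{2\pi}.$$

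*Proof.* The process $Y_u$ is adapted and Gaussian with bounded variance, so $\sup_tEe^{c|Y_u(t)|^2}<\infty$ for some $c>0$. This suffices for Girsanov's theorem [12, §6.2]. Thus $P_u$ is a probability measure, under which $W^u=W+\int_0^\cdot Y_u\,dt$ is a complex Brownian motion. By (10) and stochastic Fubini, $\mathcal X(\varphi)=\int_0^1 V_u^\top\varphi\,dW^u$. Now use (9). ∎

**Lemma 5.** Almost surely $\ell$ has at most one global maximiser. Any fixed $u$ is a maximiser with probability zero.

*Proof.* Put $G_u=(I+K_u)^*(I+K_u)$ and $z_e(u)=\operatorname{Re}\int_0^1\overline{G_ue}\,dW$ for $e\in L^2(0,1)$. Replacing $W$ by $W+s\int_0^\cdot e\,dt$, with $s$ real, changes $\ell(u)$ into
$$\ell(u)-2s\,(z_e(u)-z_e(0))-s^2\langle(G_u-I)e,e\rangle.\tag{11}$$

Take two disjoint compact intervals with rational endpoints. The maxima of (11) over them are locally Lipschitz functions of $s$. For almost every $s$ at which the two maxima agree, both are differentiable and their derivatives agree. Where such a maximum is differentiable, its derivative is the $s$-derivative of (11) at any maximiser.

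Fubini's theorem and the Cameron–Martin theorem now give the following. Almost surely, any two distinct global maximisers $u,u'$ satisfy $z_e(u)=z_e(u')$ for all $e$ in a fixed countable dense set.

By (10), $V(G_u^{-1}-G_{u'}^{-1})V^*=\Gamma_u-\Gamma_{u'}$. For $u\ne u'$, the kernel of the right side is continuous, Hermitian and nonzero, and it vanishes on the diagonal. It therefore has complex rank at least $2$. So $G_u-G_{u'}$ has real rank at least $4$.

Near any off-diagonal point we can thus choose $e_1,e_2,e_3$ in the dense set for which $(z_{e_i}(u)-z_{e_i}(u'))_{i\le3}$ is a nondegenerate Gaussian field. A $C^1$ field from $\mathbb R^2$ to $\mathbb R^3$ with bounded one-point densities almost surely has no zero (Bulinskaya's lemma [2, Prop. 6.11]). A countable cover of $\{u\neq u'\}$ proves uniqueness.

Finally, $\ell'(u)$ is a constant plus an element of the second Wiener chaos. It is not constant, by (11) and $\partial_u\Gamma_u\ne0$. Hence it has a density, and $P(\ell'(u)=0)=0$. ∎

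## 6. Convergence of the likelihood ratio

Now let the true parameter be $\vartheta_n\to\vartheta_0$, with $\vartheta_0$ interior. Objects defined for finite $n$ refer to $\vartheta_n$, and limits refer to $\vartheta_0$. Constants may depend on the fixed point $h=(v,u)$.

**Proposition 6.** There are random vectors $\zeta_n$, bounded in $L^2$, such that
$$\log Z_n(v,u)=v\cdot\zeta_n-\tfrac12v^\top\mathcal I(\vartheta_0)v+\log Z_n(0,u)+o_P(1).$$
The finite-dimensional laws of $\log Z_n(0,u)$ converge to those of $\sum_j\ell_{d_j}(u_j)$, with independent summands. If $X$ is Gaussian, $\zeta_n$ converges jointly to an independent $N(0,\mathcal I(\vartheta_0))$ vector.

Define
$$S=n^{-1/2}A[v\cdot\nabla_\theta f],\qquad B=A[f_{\vartheta(0,u)}-f].$$

### Step 1: splitting the perturbation

We show that
$$\|A[f_{\vartheta(v,u)}-f]-S-B\|_2\to0.\tag{12}$$
The operator in (12) is $A[b]$, where
$$b=n^{-1/2}\int_0^1v\cdot(\nabla_\theta f_{\vartheta(sv,u)}-\nabla_\theta f)\,ds.$$
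Apply Lemma 1(b) with $R=2|u|+1$. Since $w_{\vartheta(sv,u)}\asymp w$, the first term is $O(n^{-1/2}\log n)$ by (3). Off $E_R$, the function $\sqrt n\,b/f$ is bounded by $C(1+|\log\rho|)$ and tends to zero almost everywhere. The second term therefore tends to zero by uniform integrability.

### Step 2: the regular part

Lemma 1(c) gives $\|S\|\to0$. We claim that
$$\|S\|_2^2\to2v^\top\mathcal I(\vartheta_0)v.\tag{13}$$

Testing evaluation at $\lambda$ on the polynomial $\sum_te^{it(\cdot-\lambda)}$ gives $\|e_\lambda\|^2\ge n/(F_n*f)(\lambda)$. So the probability densities $n^{-1}\|e_\lambda\|^2f$ have lower limit at least $1$ almost everywhere. They therefore converge to $1$ in $L^1$ (compare [14]).

Let $\tau$ be a real trigonometric polynomial, and let $P_H$ be the projection of $L^2(f)$ onto $H$. Then
$$\|A[\tau f]\|_2^2=\int\tau^2\|e_\lambda\|^2f-\|(I-P_H)\tau P_H\|_2^2=n\int\tau^2+o(n),$$
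because $(I-P_H)\tau P_H$ has bounded rank and norm. By Lemma 1(b),
$$\limsup_n\|S-n^{-1/2}A[\tau f]\|_2\le C\|v\cdot\nabla_\theta\log f_{\vartheta_0}-\tau\|_{L^2(\mathbb T)}.$$
Letting $\tau$ approximate $v\cdot\nabla_\theta\log f_{\vartheta_0}$ proves (13).

### Step 3: filters of length $n$

For each pole $a$, let $c_a=\lim_{\lambda\to a}|\lambda-a|^{2d_a}f(\lambda)$. For $p\in H$, set
$$J_ap(x)=c_a^{1/2}n^{d_a-1/2}\,p(a+x/n).$$
Then
$$\|p\|^2=\int_{-\pi n}^{\pi n}|J_ap(x)|^2\,\frac{f(a+x/n)}{c_an^{2d_a}}\,\frac{dx}{2\pi},\tag{14}$$
and the weight converges to $|x|^{-2d_a}$ almost everywhere and in $L^1_{\rm loc}$. Lemma 1(a) and (3) give
$$|J_ap(x)|^2+|(J_ap)'(x)|^2\le C(1+|x|)^\gamma\|p\|^2,\qquad x\in\mathbb R.\tag{15}$$

For real $\varphi\in C_c^\infty(0,1)$, define the filter
$$p_{a,\varphi}(\lambda)=c_a^{-1/2}n^{-1/2-d_a}\sum_t\varphi(t/n)e^{it(\lambda-a)}.$$
By Poisson summation, $J_ap_{a,\varphi}\to\hat\varphi$ locally uniformly, and $|J_ap_{a,\varphi}(x)|\le C_\varphi(1+|x|)^{-2}$ for $|x|\le\pi n$. Consequently
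$$\lim_{R\to\infty}\limsup_n\int_{|\lambda-a|>R/n}|p_{a,\varphi}|^2f_{\vartheta(0,u)}=0.\tag{16}$$
It follows that, for $a=\pm\omega_j$ and any pole $a'$,
$$\int p_{a,\varphi}\,\overline{p_{a',\psi}}\,f_{\vartheta(0,u)}\to1_{a=a'}\int_{\mathbb R}\hat\varphi\,\overline{\hat\psi}\,|x\mp u_j|^{-2d_j}\frac{dx}{2\pi}.\tag{17}$$

Fix linearly independent real functions $\varphi_1,\varphi_2,\ldots\in C_c^\infty(0,1)$ whose span is dense in $L^2(0,1)$. Let $\Pi=\Pi_{n,M}$ project $H$ onto the span of the $p_{a,\varphi_i}$, over all poles $a$ and all $i\le M$. The coefficients of $p_{a,\varphi}$ and $p_{-a,\varphi}$ are conjugate, so $\Pi$ is a real matrix. Its rank is at most $2kM$.

### Step 4: these filters capture the poles

We show that $\|B\|_2\le C$ and
$$\lim_{M\to\infty}\limsup_n\|B-\Pi B\Pi\|_2=0.\tag{18}$$

Let $R\ge2|u|+1$. Off $E_R$ we have $|f_{\vartheta(0,u)}/f-1|\le C/(n\rho)$. By Lemma 1(b), this region contributes $O(R^{-1/2})$ to $B$ in Hilbert–Schmidt norm. The rest of $B$ has the form
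$$\sum_a\int_{-R}^R\beta_{n,a}(x)\;e_{a,x}\otimes e_{a,x}\,dx,\qquad\int_{-R}^R|\beta_{n,a}|\,dx\le C_R,$$
where $e_{a,x}$ represents $p\mapsto J_ap(x)$. By (15), $\|e_{a,x}\|\le C_R$. Thus $\|B\|_2\le C$, and for (18) it suffices to prove, for each $a$ and $R$,
$$\lim_{M\to\infty}\limsup_n\sup_{|x|\le R}\|(I-\Pi)e_{a,x}\|=0.$$

Suppose this fails. Then there are $M_l,n_l\to\infty$ and unit vectors $p_l$, orthogonal to the range of $\Pi_{n_l,M_l}$, with $\sup_{|x|\le R}|J_ap_l(x)|\ge c$. By (15), a subsequence of $J_ap_l$ converges locally uniformly, and as tempered distributions, to a function $F\ne0$. This function has three properties.

1. It is the Fourier transform of a distribution supported in $[0,1]$, because each $J_ap_l$ is.
2. It belongs to $\mathcal H=L^2(\mathbb R,|x|^{-2d_a}dx)$, by (14) and Fatou's lemma.
3. It is orthogonal in $\mathcal H$ to every $\hat\varphi_i$. To see this, pass to the limit in $\langle p_l,p_{a,\varphi_i}\rangle=0$, using (16) and Cauchy–Schwarz for the tails.

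The map $\varphi\mapsto\hat\varphi$ is continuous from $L^2(0,1)$ to $\mathcal H$. So $F\perp\hat\varphi$ for all $\varphi\in L^2(0,1)$.

Take $\eta\in C_c^\infty(0,1)$ with integral $1$. For $0<r<1$ and small $\epsilon>0$, property 1 shows that
$$e^{i(1-r)x/2}F(rx)\,\hat\eta(\epsilon x)$$
equals $\hat\varphi$ for some $\varphi\in C_c^\infty(0,1)$. These functions converge to $F$ in $\mathcal H$ as $\epsilon\downarrow0$ and then $r\uparrow1$. Hence $F=0$, a contradiction. This proves (18).

### Step 5: conclusion

For real symmetric $A>-I$, put
$$\Lambda(A)=\tfrac12\xi^\top\big(I-(I+A)^{-1}\big)\xi-\tfrac12\log\det(I+A).$$
Then $\log Z_n(h)=\Lambda(A[f_{\vartheta(h)}-f])$.

With $Q=(I+A)^{-1}$, the derivative of $\Lambda$ in direction $D$ is $\frac12(\xi^\top QDQ\xi-\operatorname{tr}QD)$. Its mean is $-\frac12\operatorname{tr}Q^2AD$. By (6), on each convex set $\{I+A\ge c,\ \|A\|_2\le C\}$ we therefore have
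$$\|\Lambda(A)-\Lambda(A')\|_{L^2}\le C'\|A-A'\|_2.\tag{19}$$
By Lemma 1(d) and Steps 1, 2 and 4, all matrices below lie in one such set, independent of $M$.

Let $S'=(I-\Pi)S(I-\Pi)$. For fixed $M$, we have $\|S-S'\|_2\le2\sqrt{2kM}\,\|S\|\to0$. The block structure gives
$$\Lambda(S'+\Pi B\Pi)=\Lambda(S')+\Lambda(\Pi B\Pi).$$
Apply (12), (18) and (19), letting $n\to\infty$ and then $M\to\infty$. This yields
$$\log Z_n(v,u)=\Lambda(S)+\Lambda(B)+o_P(1),\qquad\Lambda(B)=\log Z_n(0,u).$$

Define $\zeta_n$ by $v\cdot\zeta_n=\frac12(\xi^\top S\xi-\operatorname{tr}S)$. Since $\|S\|\to0$, Taylor expansion and (6) give
$$\Lambda(S)=v\cdot\zeta_n-\tfrac14\|S\|_2^2+o_P(1).$$
With (13), this proves the stated expansion.

Next, $\Lambda(\Pi B\Pi)$ is exactly the Gaussian log-likelihood ratio of $\vartheta(0,u)$ against $\vartheta_n$ based on the filter coefficients
$$\big(X(p_{\omega_j,\varphi_i})\big)_{j\le k,\ i\le M}.$$
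Each coefficient $X(p)$ is a linear combination of the $\varepsilon_s$ with weights at most $\int|p|\sqrt f$. This bound tends to zero by (16) and Cauchy–Schwarz. By Lindeberg's theorem and (17), the coefficients converge in law to $(\mathcal X_j(\varphi_i))$, where the $\mathcal X_j$ are independent versions of $\mathcal X$ with exponents $d_j$.

By (17), their covariance matrices under $\vartheta(0,u)$ converge to the nonsingular matrices of Lemma 4. Hence, jointly for finitely many $u$,
$$\Lambda(\Pi B\Pi)\Rightarrow\sum_j\log E\big[e^{\ell_{d_j}(u_j)}\mid\mathcal X_j(\varphi_1),\dots,\mathcal X_j(\varphi_M)\big].$$
Since $V$ is injective, the functions $V^\top\varphi_i$ have dense span, so the variables $\mathcal X(\varphi_i)$ generate $\sigma(W)$. By martingale convergence, the right side tends almost surely to $\sum_j\ell_{d_j}(u_j)$ as $M\to\infty$. Together with (18) and (19), this proves the convergence of $\Lambda(B)$.

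If $X$ is Gaussian, $v\cdot\zeta_n$ is a weighted sum of independent centred $\chi_1^2$ variables. Its largest weight tends to zero, and its variance tends to $v^\top\mathcal I(\vartheta_0)v$. It is therefore asymptotically normal, by the eigenvalue criterion used in [1]. Replacing $S$ by $S'$ changes it by $o_P(1)$ and makes it independent of $\Pi\xi$. This gives the joint convergence and completes the proof of Proposition 6. ∎

## 7. Proofs of Theorems 1 and 2

By Proposition 3(b) and Morrey's embedding, $\log Z_n$ is tight for locally uniform convergence. So along any subsequence there is a further subsequence on which
$$\log Z_n(v,u)\Rightarrow v\cdot\zeta-\tfrac12v^\top\mathcal I(\vartheta_0)v+\sum_j\ell_{d_j}(u_j)\tag{20}$$
locally uniformly, for some random vector $\zeta$. In the Gaussian case, $\zeta$ is $N(0,\mathcal I(\vartheta_0))$ and independent of the $\ell_{d_j}$.

Passing to the limit in Proposition 3(c) along a coordinate axis gives
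$$E\sup_{|u|\ge r}e^{3\ell_d(u)/4}\le Ce^{-cr}.$$
Thus $e^{\ell_d}$ decays exponentially almost surely. With Lemma 5, this shows that $U_d$ and $\tilde U_d$ are well defined and that $U_d$ has no atoms.

**Maximum likelihood.** The limit in (20) has the unique maximiser $(\mathcal I^{-1}\zeta,U_{d_1},\dots,U_{d_k})$. By Proposition 3(a), $\hat h_n$ is tight with bounded moments. The argmax theorem [17, Thm 3.2.2] gives the convergence statements of Theorems 1 and 2(a), since the laws stated there do not depend on the subsequence. The exponential inequality follows from Proposition 3(c) and $Z_n(\hat h_n)\ge1$.

**Confidence intervals.** Let $\vartheta^{(l)}\to\vartheta_0$. Choose increasing $n_l$ such that the law of $n_l(\hat\omega_j-\omega_j^{(l)})$ under $\vartheta^{(l)}$ is within Prokhorov distance $1/l$ of the law of $U_{d_j^{(l)}}$. The convergence just proved, applied to this moving sequence, shows that the law of $U_d$ is weakly continuous in $d$.

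As these laws have no atoms, $\mathsf F_d(x)$ is jointly continuous. Since $\hat d_j$ is consistent, $\mathsf F_{\hat d_j}(n|\hat\omega_j-\omega_{n,j}|)$ is asymptotically uniform. This completes the proof of Theorem 1.

**Posterior mean.** Let $X$ be Gaussian. Summing Proposition 3(c) over unit shells gives
$$E\Big(\int_{|h|\ge r}(1+|h|)Z_n(h)\,dh\Big)^{3/4}\le Ce^{-c_1r}.\tag{21}$$
The prior density is bounded above and below, and is asymptotically constant on bounded sets of $h$. So (20) and (21) imply $n(\tilde\omega_j-\omega_{n,j})\Rightarrow\tilde U_{d_j}$.

By Jensen's inequality and Proposition 3(b), for every $m$,
$$P\Big(\int_{|h|\le1}Z_n\,dh<e^{-c_1r}\Big)\le C_mr^{-m}.$$
Off this event, the posterior mass of $\{|h|\ge r\}$ is at most $C\big(e^{c_1r}\int_{|h|\ge r}Z_n\,dh\big)^{3/4}$. By (21), its expectation is therefore $O(r^{-m})$ for every $m$. Hence all moments of $n(\tilde\omega_j-\omega_{n,j})$ are bounded, and
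$$n^2E_{\vartheta_n}(\tilde\omega_j-\omega_{n,j})^2\to E\tilde U_{d_j}^2<\infty.$$
This holds along every sequence $\vartheta_n\to\vartheta_0$, which proves the second equality in Theorem 2(b).

**Lower bound.** Fix every coordinate except $\omega_j$ at its value in $\vartheta_0$. Put the uniform prior on $[\omega_{0,j}-\epsilon,\omega_{0,j}+\epsilon]$. The maximal risk of any estimator is at least the Bayes risk of the posterior mean $\omega^\circ$ in this submodel.

Restrict (20) and Proposition 3(c) to the $u_j$-axis. As above, $n(\omega^\circ-\omega_j)\Rightarrow\tilde U_{d_j}$ at every interior point of the interval. By Fatou's lemma, $n^2$ times the Bayes risk has lower limit at least $E\tilde U_{d_j}^2$. This proves the first equality. Positivity of the constant follows from Theorem 3 applied to $\tilde\omega_j$. ∎

## 8. Proof of Theorem 3

**Lemma 7.** As $|u|\to\infty$, we have $-E\ell_d(u)=\|K_u\|_2^2\sim|u|\,d\tan\pi d$.

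*Proof.* The equality follows from (2).

For $0<b<1$, let $\Psi_b(z)=(1-i/z)^b-1$. This function is analytic in $\operatorname{Re}z>0$, is bounded by $C\min(|z|^{-b},|z|^{-1})$, and is asymptotic to $-ib/z$ at infinity. Cauchy's theorem on half-discs gives
$$\lim_{R\to\infty}\int_{-R}^R\Psi_b(iy)\,dy=-i\pi b.$$
The boundary value $1+\Psi_b(iy)$ has argument $-\pi b$ for $0<y<1$, and argument $0$ elsewhere. Taking real parts gives
$$\lim_{R\to\infty}\int_{-R}^R\big(|1-1/y|^b-1\big)dy=(1-\cos\pi b)\int_0^1(1/y-1)^bdy=\pi b\tan\frac{\pi b}2.$$

The function $\Psi_d$ lies in the Hardy space $H^2$ and is the Laplace transform of $k_1$. Moreover,
$$|\Psi_d(iy)|^2=|1-1/y|^{2d}-1-2\operatorname{Re}\Psi_d(iy).$$
Plancherel's identity therefore gives $\int_0^\infty|k_1|^2dx=d\tan\pi d$.

For $u>0$ we have $k_u(t)=uk_1(ut)$ and $k_{-u}=\overline{k_u}$. Thus
$$\frac{\|K_{\pm u}\|_2^2}{u}=\int_0^1\int_0^{u(1-s)}\Big(1+\frac x{us}\Big)^{2d}|k_1(x)|^2\,dx\,ds.$$
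The integrand is at most $s^{-2d}|k_1(x)|^2$. Dominated convergence finishes the proof. ∎

We now adapt two arguments of Bahadur [3, 4]. Write $\omega$ for $\omega_j$. Choose a continuity point $a$ of the law of $|\mathcal L|$ with $\pi_a=P(|\mathcal L|\le a)>0$. Fix $r>0$ and put $u=r+a$.

The functions $\phi_n(\omega)=P_\omega(n|\omega_n^*-\omega|\le a)$ converge boundedly to $\pi_a$. So $\phi_n(\cdot+u/n)\to\pi_a$ in $L^1$ on compact subintervals. Hence $\phi_n(\omega+u/n)\to\pi_a$ for some $\omega$, along a subsequence.

Let $\mathcal E_n=\{|n(\omega_n^*-\omega)-u|\le a\}$. Along that subsequence,
$$P_{\omega+u/n}(\mathcal E_n)\to\pi_a,\qquad\limsup P_\omega(\mathcal E_n)\le P(\mathcal L\ge r).$$
The data-processing inequality gives
$$P_{\omega+u/n}(\mathcal E_n)\log\frac1{P_\omega(\mathcal E_n)}\le\operatorname{KL}(P_{\omega+u/n}\,\|\,P_\omega)+\log2.$$
Apply Propositions 6 and 3(b) with true pole $\omega+u/n$. They show that the divergence tends to $-E\ell_d(-u)$. Therefore
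$$\pi_a\log\frac1{P(\mathcal L\ge r)}\le\|K_{r+a}\|_2^2+\log2.$$
Divide by $r$, let $r\to\infty$ using Lemma 7, and then let $a\to\infty$. This proves the tail bound.

Finally, put $\mathcal Q=\int_0^1(B_1^2+B_2^2)\,dt$. By the skew-product representation of planar Brownian motion, the numerator in (1) is conditionally $N(0,\mathcal Q)$ given the radial part. The Cameron–Martin formula then gives
$$P(|\Upsilon|\ge y)\le Ee^{-y^2\mathcal Q/2}=\frac1{\cosh y}\le2e^{-y}.$$
So $P(\Upsilon/d\ge r)\le2e^{-dr}$. For $d<1/4$ we have $d>d\tan\pi d$, and $\Upsilon/d$ violates the tail bound. ∎

## References

1. A. Ayache, M. Fradon, R. Nanayakkara, A. Olenko, Asymptotic normality of simultaneous estimators of cyclic long-memory processes, arXiv:2011.06229.
2. J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.
3. R. R. Bahadur, On the asymptotic efficiency of tests and estimates, *Sankhyā* 22 (1960).
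4. R. R. Bahadur, On Fisher's bound for asymptotic variances, *Ann. Math. Statist.* 35 (1964).
5. P. Beaumont, A. Smallwood, Inference for likelihood-based estimators of generalized long-memory processes; and Conditional sum of squares estimation of multiple frequency long memory models, MPRA Papers 96313 and 96314 (2019).
6. C.-F. Chung, Estimating a generalized long memory process, *J. Econometrics* 73 (1996); and A generalized fractionally integrated autoregressive moving-average process, *J. Time Ser. Anal.* 17 (1996).
7. H. L. Gray, N.-F. Zhang, W. A. Woodward, On generalized fractional processes, *J. Time Ser. Anal.* 10 (1989). (Introduces the GARMA model.)
8. L. Giraitis, J. Hidalgo, P. M. Robinson, Gaussian estimation of parametric spectral density with unknown pole, *Ann. Statist.* 29 (2001), 987–1023.
9. L. Giraitis, R. Leipus, A generalized fractionally differencing approach in long-memory modeling, *Lithuanian Math. J.* 35 (1995).
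10. J. Hidalgo, Semiparametric estimation for stationary processes whose spectra have an unknown pole, *Ann. Statist.* 33 (2005); arXiv:math/0508317.
11. I. A. Ibragimov, R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory*, Springer, 1981.
12. R. S. Liptser, A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.
13. G. Mastroianni, V. Totik, Weighted polynomial inequalities with doubling and $A_\infty$ weights, *Constr. Approx.* 16 (2000).
14. A. Máté, P. Nevai, V. Totik, Szegő's extremum problem on the unit circle, *Ann. of Math.* 134 (1991).
15. E. J. McCoy, S. C. Olhede, D. A. Stephens, Non-regular likelihood inference for seasonally persistent processes, arXiv:0709.0139.
16. G. M. Molchan, Yu. I. Golosov, Gaussian stationary processes with asymptotic power spectrum, *Soviet Math. Dokl.* 10 (1969).
17. A. W. van der Vaart, J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
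18. P. Whittle, Bounds for the moments of linear and quadratic forms in independent variables, *Theory Probab. Appl.* 5 (1960).
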